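\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sph}{\mathcal{S}}
\newcommand{\Normal}{\mathcal{N}}
\newcommand{\Net}{\mathcal{T}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Xch}{\hat{\mathcal{X}}}
\newcommand{\Xct}{\tilde{\mathcal{X}}}
\newcommand{\Rate}{\mathsf{R}}
\newcommand{\Cp}{\mathsf{C}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Unif}{\mathrm{Unif}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Capacity Threshold\\ for Learning Gaussian Mixture Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

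\begin{abstract}
We consider the number of unlabeled samples needed to estimate the $k$ centers of a spherical Gaussian mixture in $\RR^d$, when the centers are drawn uniformly from a sphere. Romanov, Bendory and Ordentlich proved that this number has a phase transition where the rate $\frac{\log k}{d}$ crosses the capacity of the additive white Gaussian noise (AWGN) channel. We give a short proof of their result, which treats positive and zero rate together. The main simplification is to split every sample into two noisier copies with independent noise. One copy decides whether the sample belongs to a candidate center, and the other tests the candidate. A single Gaussian tail bound then eliminates all false candidates, whatever the configuration of the centers. The proof also sharpens both sides of the transition. Below capacity, the leading constant equals that of the labeled problem at every rate. Above capacity, the loss of the labels costs at least a power of $k$.
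\end{abstract}

\section{Introduction}

A balanced spherical Gaussian mixture model (GMM) with centers $\Xc=(X_1,\ldots,X_k)$ in $\RR^d$ and noise level $\sigma^2$ is the law of
\begin{equation}\label{eq:model}
Y=X_\ell+\sigma Z,\qquad \ell\sim\Unif([k]),\quad Z\sim\Normal(0,d^{-1}I),
\end{equation}
where the \emph{label} $\ell$ and the noise $Z$ are independent of each other and of $\Xc$. If the labels are observed, averaging estimates the centers to squared error $\eps$ from about $\sigma^2k/\eps$ samples. \emph{Up to what noise level can one do equally well without the labels?}

For random centers, the answer was found by \citet{RBO}, henceforth RBO. Regard $\Xc$ as a code of rate $\frac{\log k}{d}$. The labels are dispensable if this rate is below the AWGN capacity $\frac12\log(1+1/\sigma^2)$, and they are not if it is above.

The purpose of this paper is a simpler proof. The hardest part of the original argument is to show that no point far from all centers attracts many samples. This is a uniform statement about the geometry of a random code, and RBO prove it by different methods at zero and at positive rate. We avoid it. A false candidate is allowed to attract any samples at all, and is then exposed by a second copy of those same samples.

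\subsection{Formal Problem Formulation}

Let $\Sph$ be the unit sphere of $\RR^d$, $d\ge3$, and let $X_1,\ldots,X_k$ be i.i.d.\ uniform on $\Sph$. Given $\Xc$, we observe independent samples $Y^n=(Y_1,\ldots,Y_n)$ from \eqref{eq:model}, with hidden labels $\ell_1,\ldots,\ell_n$. The parameters $k$ and $\sigma$ are known. An estimator is a list $\Xch=\Xch(Y^n)$ of $k$ points in $\RR^d$, with no restriction on running time. The optimal risk and the sample complexity are
\[
R_n=\inf_{\Xch}\ \frac1k\sum_{i=1}^k\E\,\dist^2(X_i,\Xch),
\qquad n^*_\eps=\min\{n:R_n\le\eps\}.
\]
This is the model of RBO with all vectors divided by $\sqrt d$, so $\sigma^2$, $R_n$ and $n^*_\eps$ coincide with theirs.

\subsection{Main Results}

Write $\Cp(v)=\frac12\log(1+1/v)$. As in RBO, we fix $\beta>0$ and let $d,k\to\infty$ with
\begin{equation}\label{eq:regime}
\frac{\log k}{d}=\Cp(\beta\sigma^2)\longrightarrow\Rate\in[0,\infty).
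\end{equation}
(The equality is only needed up to a factor $1+o(1)$, so rounding $k$ is harmless.) The rate is below capacity when $\beta>1$ and above it when $\beta<1$. The noise level tends to a positive constant if $\Rate>0$, and to infinity if $\Rate=0$. Since $\frac1{2(1+v)}\le\Cp(v)\le\frac1{2v}$, in both cases
\begin{equation}\label{eq:facts}
\sigma^2\ge\sigma_0^2,\qquad \frac{\sigma^2}{d}\to0,\qquad
2\beta\log k\le\frac d{\sigma^2}=O(\log k),\qquad
\frac{d\,\Cp(\sigma^2)}{\log k}\to\kappa,
\end{equation}
for positive constants $\sigma_0$ and $\kappa$, where $\kappa-1$ has the sign of $\beta-1$. (At zero rate, $\kappa=\beta$.) We will not need to distinguish the two cases again. All $o(\cdot)$ terms refer to $d\to\infty$.

Below capacity, the sample complexity is that of the labeled problem.

\begin{theorem}\label{thm:below}
If $\beta>1$, then
\[
\lim_{\eps\to0}\liminf_{d\to\infty}\frac{n^*_\eps}{\sigma^2k/\eps}
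=\lim_{\eps\to0}\limsup_{d\to\infty}\frac{n^*_\eps}{\sigma^2k/\eps}=1.
\]
\end{theorem}

Theorem 1 of RBO places these quantities in $[e^{-2\Rate},1]$, and its authors conjecture that $1$ is the right value. Above capacity, many more samples are required.

\begin{theorem}\label{thm:above}
If $\beta<1$, there is $c=c(\beta,\Rate)>0$ such that for every fixed $\eps\in(0,e^{-2\Rate})$ and all large $d$,
\[
n^*_\eps\ge d\,k^{1+c},\qquad\text{and in particular}\qquad \frac{n^*_\eps}{\sigma^2k}\ge k^c.
\]
\end{theorem}

This implies all the assertions of Theorem 2 of RBO, whose lower bounds on $n^*_\eps/(\sigma^2k)$ are of order at most $\sqrt{\log k/\log\log k}$.

\subsection{Prior Art}

\citet{RV} determined, up to constants, the separation between centers at which a spherical GMM becomes learnable from polynomially many samples. At that separation, \citet{KC} came within logarithmic factors of the labeled sample complexity. For the related problem of clustering, \citet{EGV} located the statistical threshold up to constants, and \citet{CV} study low-degree computational limits with random centers. These works do not give the exact threshold, and we know of no proof of it other than that of RBO.

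We keep the overall plan of RBO, which they trace to \citet{MRA}. The lower bounds use mutual information. The upper bound searches over a net, prunes the result, and refines it on fresh samples. Proposition~\ref{prop:code} is classical threshold decoding \citep{Shannon}, with the linear scaling used by \citet{EZ} and by RBO. On the other hand, we need no uniform estimate for far candidates, no bound on the minimum distance of the code, no maximal inequality for misclassified samples, and no I-MMSE relation. No result of RBO is assumed.

Splitting a Gaussian observation by adding and subtracting noise is a known device, now called \emph{data fission} \citep{RY,LDWR}. \citet{DD} recently used it in density estimation for Gaussian mixtures, with one copy selecting a cell and the other used for estimation. Our contribution is to observe that a very uneven split validates candidate centers at every rate below capacity.

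Lemma~\ref{lem:cover} is a version of the soft covering lemma of \citet{Wyner}. Its proof follows the argument by Jensen's inequality found in \citet{Hayashi} and \citet{HK}.

\paragraph{Paper outline.}
Section~\ref{sec:coding} states the one coding estimate we need. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:upper} the upper bound. The supporting calculations are in Appendices~\ref{app:code}--\ref{app:upper}, and the textbook facts they use are listed in Appendix~\ref{app:aux}.

\section{Background on Channel Coding}\label{sec:coding}

Our only estimate on the uniform distribution is Newton's shell theorem \citep[Section 9.7]{LL}: for $X\sim\Unif(\Sph)$ and any $y\in\RR^d$,
\begin{equation}\label{eq:newton}
\E\|X-y\|^{2-d}=\max\{1,\|y\|\}^{2-d}\le1.
\end{equation}
For a codeword $x\in\Sph$ and a slack $t\in(0,1]$, define the \emph{decoding region}
\[
A_t(x)=\Big\{y\in\RR^d:\ \ip xy\ge1-t,\ \ \|y\|\le(1+t)\sqrt{1+\sigma^2}\Big\}.
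\]
Below capacity, the region of a random codeword typically contains its own channel output, and none of $k$ unrelated outputs.

\begin{proposition}\label{prop:code}
Let $\beta>1$. For every sufficiently small fixed $\delta\in(0,1/3]$:
\begin{enumerate}
\item[(a)] $\Pr\big(x+sZ\notin A_\delta(x)\big)=o(1)$, uniformly over $x\in\Sph$ and $s^2\le(1+\delta)\sigma^2$.
\item[(b)] $\Pr\big(y\in A_{3\delta}(X)\big)=o(1/k)$ for $X\sim\Unif(\Sph)$, uniformly over $y\in\RR^d$.
\end{enumerate}
\end{proposition}

Part (a) is the law of large numbers, and part (b) follows from \eqref{eq:newton} by Markov's inequality; see Appendix~\ref{app:code}.

\section{Proof of Lower Bounds}\label{sec:lower}

Both lower bounds come from one inequality. Let the data $W$ be $Y^n$, with or without the labels. Let $\ell\sim\Unif([k])$ be independent of $(\Xc,W)$, so that the risk of an estimator $\Xch$ is $\E\,\dist^2(X_\ell,\Xch)$. For an estimator of finite risk, put
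\[
f(x,W)=\dist(x,\Xch)^{2-d}\le\sum_{y\in\Xch}\|x-y\|^{2-d}.
\]
By \eqref{eq:newton}, $f$ has mean at most $k$ when $x$ is uniform on $\Sph$ and independent of $W$. The inequalities of Jensen and Donsker--Varadhan therefore give
\[
\frac{d-2}2\log\frac1{\E\,\dist^2(X_\ell,\Xch)}\le\E\log f(X_\ell,W)\le I(X_\ell;W)+\log k.
\]
The label $\ell$ is independent of $W$, and also of $X_\ell$. Expanding $I(X_\ell;W,\ell)$ in both orders thus yields
\[
I(X_\ell;W)+\log k-H(\ell\mid X_\ell,W)=I(X_\ell;W\mid\ell)=\frac1k\sum_{i=1}^kI(X_i;W).
\]
Combining the two displays and optimizing over $\Xch$,
\begin{equation}\label{eq:master}
\frac{d-2}2\log\frac1{R_n}\le\frac1k\sum_{i=1}^kI(X_i;W)+H(\ell\mid X_\ell,W).
\end{equation}

For Theorem~\ref{thm:below} we reveal the labels. The trivial bound $H(\ell\mid X_\ell,W)\le\log k$ would already give the constant $e^{-2\Rate}$ of RBO. To reach $1$, we use that a center can be matched to its label once that label has been sampled.

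\begin{lemma}\label{lem:labeled}
Let $\beta>1$ and $W=(Y^n,\ell_1,\ldots,\ell_n)$. Then, uniformly in $n$,
\[
I(X_i;W)\le\frac d2\log\Big(1+\frac n{\sigma^2k}\Big),\qquad
H(\ell\mid X_\ell,W)\le\big(e^{-n/k}+o(1)\big)\log k.
\]
\end{lemma}

Above capacity, the mixture is close to its average over the centers, so a single unlabeled sample carries very little information.

\begin{lemma}\label{lem:cover}
If $\beta<1$, there is $c=c(\beta,\Rate)>0$ such that $I(\Xc;Y_1)\le k^{-2c}$ for all large $d$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:lower}. Below we may assume that $n^*_\eps$ is finite.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:below}]
Let $a_\eps=\liminf_d n^*_\eps/(\sigma^2k)$. Insert Lemma~\ref{lem:labeled} into \eqref{eq:master} with $n=n^*_\eps$, divide by $d/2$, and pass to a subsequence attaining $a_\eps$. Since $\sigma\ge\sigma_0$, we obtain
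\[
1+a_\eps\ge\eps^{-1}\exp\big(-2\Rate\,e^{-\sigma_0^2a_\eps}\big).
\]
The right side is at least $e^{-2\Rate}/\eps$, so $a_\eps\to\infty$ as $\eps\to0$. The same inequality then gives $\liminf_{\eps\to0}\eps a_\eps\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:above}]
Take $W=Y^n$ with $n=n^*_\eps$. The centers are independent, and the samples are i.i.d.\ given the centers, so $\sum_iI(X_i;Y^n)\le I(\Xc;Y^n)\le nI(\Xc;Y_1)$. By \eqref{eq:master} and Lemma~\ref{lem:cover},
\[
n\,k^{-1-2c}\ge\frac{d-2}2\log\frac1\eps-\log k=d\Big(\frac12\log\frac1\eps-\Rate+o(1)\Big).
\]
As $\eps<e^{-2\Rate}$, the right side exceeds $d\,k^{-c}$ for large $d$. The second assertion follows from $\sigma^2=o(d)$.
\end{proof}

\section{Proof of Upper Bound}\label{sec:upper}

Let $\beta>1$. Fix $\delta<\beta-1$ small enough for Proposition~\ref{prop:code}, and write
\[
s^2=(1+\delta)\sigma^2,\qquad A(x)=A_{2\delta}(x).
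\]
We will let $d\to\infty$, then $\eps\to0$, and finally $\delta\to0$.

For each sample $Y=X_\ell+\sigma Z$, draw an independent copy $Z'$ of $Z$ and form
\[
U=Y+\sigma\sqrt\delta\,Z',\qquad V=Y-\frac{\sigma}{\sqrt\delta}\,Z'.
\]
The noise vectors of $U$ and $V$ are jointly Gaussian and uncorrelated. Hence
\begin{equation}\label{eq:split}
U=X_\ell+sZ^{(1)},\qquad V=X_\ell+\frac s{\sqrt\delta}Z^{(2)},
\end{equation}
where $Z^{(1)},Z^{(2)}$ are copies of $Z$, independent of each other and of $(\Xc,\ell)$. Randomization is permitted, because some fixed value of the added noise does at least as well as the average.

The copy $U$ is barely noisier than $Y$, so it can still be decoded, even from an inexact center. Define
\[
e_i=k\sup_{x\in\Sph,\ \|x-X_i\|\le\delta}\Pr\big(\Ind\{U\in A(x)\}\ne\Ind\{\ell=i\}\ \big|\ \Xc\big).
\]

\begin{lemma}\label{lem:robust}
There is a deterministic $\rho=o(1)$ such that $\Pr(e_i>\rho)\le\rho$ for all $i\in[k]$.
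\end{lemma}

A rotation reduces this to Proposition~\ref{prop:code}; see Appendix~\ref{app:robust}. We call $i$ \emph{good} if $e_i\le\rho$, a property of $\Xc$ alone.

The estimator has two steps, run on disjoint batches of $N$ and $\bar N$ samples. Step I locates most centers to within $\delta$. Step II reduces the squared error to $\eps$.

\subsection{Step I: Search and Validation}

Let $m=\lceil\sigma^2/\sqrt\eps\,\rceil$, $N=km$ and $r=\delta/5$. Fix an $r$-net $\Net\subset\Sph$ with $|\Net|\le(3/r)^d$. Each candidate $x\in\Net$ selects samples using $U$, and is scored using $V$:
\[
S_x=\{j\le N:U_j\in A(x)\},\qquad T_x=\frac1{|S_x|}\sum_{j\in S_x}\ip x{V_j}.
\]
We say that $x$ \emph{survives} if $|S_x|\ge m/2$ and $T_x\ge1-r^2$.

Condition on the centers, the labels and all the $U_j$. This determines $S_x$, and by \eqref{eq:split} it does not affect the noise in the $V_j$. So for nonempty $S_x$,
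\begin{equation}\label{eq:score}
T_x\sim\Normal\Big(\mu_x,\ \frac{s^2}{\delta d\,|S_x|}\Big),\qquad
\mu_x=\frac1{|S_x|}\sum_{j\in S_x}\ip x{X_{\ell_j}}.
\end{equation}
Suppose that $\dist(x,\Xc)>2r$. Then $\ip x{X_i}=1-\frac12\|x-X_i\|^2<1-2r^2$ for every $i$. Hence $\mu_x<1-2r^2$, \emph{whichever samples were selected}, and $x$ survives with probability at most $\exp(-r^4\delta dm/(4s^2))$. Since $s^2\le2\sigma^2$, for $\eps$ below some $\eps_0(\delta)$ we get
\begin{equation}\label{eq:sound}
\Pr\big(\text{some $x\in\Net$ with $\dist(x,\Xc)>2r$ survives}\big)
\le\Big(\frac3r\Big)^d\exp\Big(-\frac{r^4\delta d}{8\sqrt\eps}\Big)=o(1).
\end{equation}

A candidate near a good center selects mostly samples of that center, so it is likely to survive. We verify this in Appendix~\ref{app:survive}.

\begin{lemma}\label{lem:survive}
Condition on $\Xc$. If $i$ is good and $x\in\Net$ satisfies $\|x-X_i\|\le r$, then $x$ survives with probability at least $1-e^{-m/24}-o(1)$, uniformly in $\Xc$, $i$ and $x$.
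\end{lemma}

Step I returns a maximal set $\Xct$ of survivors whose pairwise distances exceed $4r$, truncated to $k$ points if necessary. Outside the event in \eqref{eq:sound}, each point of this set is within $2r$ of a center, and no two are within $2r$ of the same center. In that case no truncation occurs, and by maximality every survivor is within $4r$ of $\Xct$. As $5r=\delta$, Lemmas~\ref{lem:robust} and~\ref{lem:survive} show that, uniformly in $i$,
\begin{equation}\label{eq:stepI}
\Pr\big(i\text{ is good and }\dist(X_i,\Xct)\le\delta\big)\ge1-e^{-m/24}-o(1).
\end{equation}

\subsection{Step II: Averaging}

Using the second batch, move each $x\in\Xct$ to
\[
M(x)=x+\frac k{\bar N}\sum_{j=N+1}^{N+\bar N}(U_j-x)\,\Ind\{U_j\in A(x)\}.
\]
The final list $\Xch$ consists of the projections of these points onto the unit ball, padded with zeros to length $k$. We normalize by the nominal cluster size $\bar N/k$ so that, given $\Xc$ and $x$, $M(x)$ is an average of i.i.d.\ vectors. Its bias and variance are computed in Appendix~\ref{app:average}, with the following result. Put $K=10(1+\sigma_0^{-2})$.

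\begin{lemma}\label{lem:average}
Condition on $\Xc$. If $i$ is good and $x\in\Sph$ is a fixed point with $\|x-X_i\|\le\delta$, then
\[
\E\|M(x)-X_i\|^2\le(1+\rho)(1+K\delta)\frac{\sigma^2k}{\bar N}+\Big(3\rho+\frac s{\sqrt d}\Big)^2.
\]
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:below}]
Take $\bar N=\lceil(1+2K\delta)\sigma^2k/\eps\rceil$. Given $\Xc$, the second batch is independent of $\Xct$. So on the event in \eqref{eq:stepI}, Lemma~\ref{lem:average} applies to a point of $\Xct$ nearest to $X_i$, and the projection cannot increase its error. Off that event, $\dist^2(X_i,\Xch)\le4$. Therefore
\[
\limsup_{d\to\infty}R_{N+\bar N}\le\frac{1+K\delta}{1+2K\delta}\,\eps+4\exp\Big(-\frac{\sigma_0^2}{24\sqrt\eps}\Big).
\]
For all sufficiently small $\eps$ the right side is less than $\eps$, and then
\[
\limsup_{d\to\infty}\frac{n^*_\eps}{\sigma^2k/\eps}
\le\limsup_{d\to\infty}\frac{N+\bar N}{\sigma^2k/\eps}
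\le1+2K\delta+\sqrt\eps+\frac{2\eps}{\sigma_0^2}.
\]
Let $\eps\to0$, and then $\delta\to0$.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:code}}\label{app:code}

(a) The variable $s\ip xZ$ has variance $s^2/d=o(1)$, and $\|Z\|^2\to1$ in probability. So with probability $1-o(1)$ we have $|s\ip xZ|\le\delta$ and $\|Z\|^2\le1+\delta$. In that case $\ip x{x+sZ}\ge1-\delta$ and
\[
\|x+sZ\|^2\le1+2\delta+(1+\delta)^2\sigma^2\le(1+\delta)^2(1+\sigma^2).
\]

(b) Let $t=3\delta\le1$ and $\alpha=1/(1+\sigma^2)$. If $y\in A_t(X)$, then
\[
\|X-\alpha y\|^2\le1-2\alpha(1-t)+\alpha(1+t)^2\le\alpha(\sigma^2+5t)
=e^{-2\Cp(\sigma^2)}\Big(1+\frac{5t}{\sigma^2}\Big).
\]
By \eqref{eq:newton} and Markov's inequality, $\Pr(\|X-\alpha y\|\le u)\le u^{d-2}$ for all $u>0$. Using \eqref{eq:facts},
\[
\Pr\big(y\in A_t(X)\big)\le\exp\Big(-(d-2)\Cp(\sigma^2)+\frac{5td}{2\sigma^2}\Big)=k^{-\kappa+O(\delta)+o(1)}.
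\]
Since $\kappa>1$, this is $o(1/k)$ for small $\delta$. \qed

\section{Proofs from Section~\ref{sec:lower}}\label{app:lower}

\subsection{Proof of Lemma~\ref{lem:labeled}}

The labels are independent of $X_i$. Condition on them, and let $n_i$ be the number that equal $i$. The average of the corresponding samples is a sufficient statistic for $X_i$, with noise level $\sigma^2/n_i$. Hence $I(X_i;W)\le\E\,\frac d2\log(1+n_i/\sigma^2)$. Jensen's inequality and $\E n_i=n/k$ give the first bound.

For the second, let $Y^{(i)}$ be the first sample with label $i$, when there is one, and fix $\delta$ as in Proposition~\ref{prop:code}. Given $(X_\ell,W)$, guess an index $i$ with $Y^{(i)}\in A_\delta(X_\ell)$, or an arbitrary index if none exists. The guess equals $\ell$ unless one of the following occurs:
\begin{itemize}
\item The label $\ell$ was never sampled. This has probability $(1-1/k)^n\le e^{-n/k}$.
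\item $Y^{(\ell)}\notin A_\delta(X_\ell)$. This has probability $o(1)$ by Proposition~\ref{prop:code}(a).
\item $Y^{(i)}\in A_\delta(X_\ell)$ for some $i\ne\ell$. Given $\ell$ and the labels, each such $Y^{(i)}$ is independent of $X_\ell$. So this has probability $k\cdot o(1/k)$ by Proposition~\ref{prop:code}(b).
\end{itemize}
Fano's inequality completes the proof, as $\log2=o(\log k)$. \qed

\subsection{Proof of Lemma~\ref{lem:cover}}

Let $\phi_x$ be the density of $x+\sigma Z$, and let $p=\E\,\phi_{X_1}$ be the marginal density of a sample. By symmetry we may compute with $Y=X_1+\sigma Z$. Jensen's inequality in $X_2,\ldots,X_k$ gives, for $0<\lambda\le1/2$,
\[
I(\Xc;Y_1)=\E\log\frac{\sum_i\phi_{X_i}(Y)}{k\,p(Y)}
\le\E\log\Big(1+\frac{\phi_{X_1}(Y)}{k\,p(Y)}\Big)
\le\frac{k^{-\lambda}}{\lambda}\,\E\Big(\frac{\phi_{X_1}(Y)}{p(Y)}\Big)^{\lambda},
\]
where we used $\lambda\log(1+u)\le\log(1+u^\lambda)\le u^\lambda$. Let $q$ be the density of $\sqrt{1+\sigma^2}\,Z$, and put $L=\phi_{X_1}(Y)/q(Y)$. Since $Y\sim p$ and $2\lambda\le1$, we have $\E(q(Y)/p(Y))^{2\lambda}\le1$. By Cauchy--Schwarz, the last expectation in the display is at most $(\E L^{2\lambda})^{1/2}$.

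To compute this moment, rotate so that $X_1=(1,\ldots,1)/\sqrt d$. Write $Z=(g_1,\ldots,g_d)/\sqrt d$ with i.i.d.\ standard normal $g_j$, and $\alpha=1/(1+\sigma^2)$. Then
\[
\log L=d\,\Cp(\sigma^2)+\frac\alpha2\sum_{j=1}^d(1+2\sigma g_j-g_j^2).
\]
For $b\ge0$, a Gaussian integral and the bound $b-\log(1+b)\le b^2$ give
\[
\E\,e^{\frac b2(1+2\sigma g_1-g_1^2)}
=\frac1{\sqrt{1+b}}\exp\Big(\frac b2+\frac{b^2\sigma^2}{2(1+b)}\Big)\le e^{b^2/(2\alpha)}.
\]
Taking $b=2\lambda\alpha$ and using $\alpha\le2\Cp(\sigma^2)$, we get $\E L^{2\lambda}\le\exp\big(2\lambda(1+2\lambda)d\,\Cp(\sigma^2)\big)$. By \eqref{eq:facts},
\[
I(\Xc;Y_1)\le k^{-\lambda(1-(1+2\lambda)\kappa)+o(1)}.
\]
As $\kappa<1$, we can fix $\lambda$ with $(1+2\lambda)\kappa<1$ and take $c=\lambda(1-(1+2\lambda)\kappa)/3$. \qed

\section{Proofs from Section~\ref{sec:upper}}\label{app:upper}

\subsection{Proof of Lemma~\ref{lem:robust}}\label{app:robust}

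Condition on $\Xc$, and fix $x\in\Sph$ with $\|x-X_i\|\le\delta$. Let $O$ be the planar rotation taking $x$ to $X_i$. It moves each unit vector by at most $\delta$, and $U\in A(x)$ if and only if $OU\in A(X_i)$. The noise is rotation invariant, so $(\ell,OU)$ has the same law as $(\ell,U')$, where $U'=OX_\ell+sZ^{(1)}$. Since $\|U'-U\|\le\delta$,
\[
U\in A_\delta(X_i)\ \Longrightarrow\ U'\in A(X_i)\ \Longrightarrow\ U\in A_{3\delta}(X_i).
\]
The outer two events do not involve $x$. Therefore
\[
e_i\le\Pr\big(X_i+sZ\notin A_\delta(X_i)\mid\Xc\big)+\sum_{j\ne i}\Pr\big(X_j+sZ\in A_{3\delta}(X_i)\mid\Xc\big).
\]
For $j\ne i$, the vector $X_j+sZ$ is independent of $X_i$, so Proposition~\ref{prop:code} gives $\E e_i=\E e_1=o(1)$. Take $\rho=\sqrt{\E e_1}$ and apply Markov's inequality. \qed

\subsection{Proof of Lemma~\ref{lem:survive}}\label{app:survive}

Let $B$ and $F$ count the indices in $S_x$ with label $i$ and with another label, respectively. Since $i$ is good, $\E F\le\rho m$, and $B$ is binomial with mean at least $(1-\rho)m\ge3m/4$ for large $d$. By the inequalities of Chernoff and Markov,
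\[
\Pr(B<m/2)\le e^{-m/24},\qquad \Pr(F>r^2m/16)\le16\rho/r^2=o(1).
\]
Outside these events $|S_x|\ge m/2$. Moreover, $\ip x{X_i}\ge1-r^2/2$ and the other inner products are at least $-1$, so
\[
\mu_x\ge1-\frac{r^2}2-\frac{2F}{|S_x|}\ge1-\frac{3r^2}4.
\]
The conditional variance in \eqref{eq:score} is at most $s^2/(\delta d)=o(1)$. Hence $T_x\ge1-r^2$ with conditional probability $1-o(1)$. \qed

\subsection{Proof of Lemma~\ref{lem:average}}\label{app:average}

\paragraph{Variance.} Every $y\in A(x)$ satisfies
\[
\|y-x\|^2\le(1+2\delta)^2(1+\sigma^2)-2(1-2\delta)+1\le\sigma^2+10\delta(1+\sigma^2)\le(1+K\delta)\sigma^2.
\]
Since $i$ is good, $\Pr(U\in A(x))\le(1+\rho)/k$. Thus
\[
\E\|M(x)-\E M(x)\|^2\le\frac{k^2}{\bar N}\,\E\big[\|U-x\|^2\,\Ind\{U\in A(x)\}\big]
\le(1+\rho)(1+K\delta)\frac{\sigma^2k}{\bar N}.
\]

\paragraph{Bias.} Let $D=\Ind\{U\in A(x)\}-\Ind\{\ell=i\}$, so that $|D|\le1$ and $k\,\E|D|\le\rho$. Since $k\,\E[(U-x)\Ind\{\ell=i\}]=X_i-x$, we have
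\[
\E M(x)-X_i=k\,\E[(U-x)D].
\]
Fix a unit vector $v$, and let $g=s\ip v{Z^{(1)}}\sim\Normal(0,\tau^2)$, where $\tau=s/\sqrt d$. Then
\[
|\ip v{U-x}|\le2+|g|\le3+|g|\,\Ind\{|g|>1\},
\]
and consequently
\[
\ip v{\E M(x)-X_i}\le3\rho+k\,\E\big[|g|\,\Ind\{|g|>1\}\big]=3\rho+\sqrt{2/\pi}\;\tau\,k\,e^{-1/(2\tau^2)}.
\]
By \eqref{eq:facts} and $1+\delta<\beta$, we have $\frac1{2\tau^2}=\frac d{2(1+\delta)\sigma^2}\ge\log k$. As $v$ was arbitrary, the bias has norm at most $3\rho+\tau$. Adding its square to the variance proves the lemma. \qed

\section{Auxiliary Technical Results}\label{app:aux}

Apart from \eqref{eq:newton} and elementary inequalities, we used the following standard facts.

\paragraph{Nets and concentration} \citep[see][]{Vershynin}.
For $0<r\le1$, the sphere $\Sph$ contains an $r$-net of at most $(3/r)^d$ points. If $g\sim\Normal(0,\tau^2)$ and $u\ge0$, then $\Pr(g\ge u)\le e^{-u^2/(2\tau^2)}$. If $B$ is binomial with mean $\mu$, Chernoff's inequality gives $\Pr(B\le2\mu/3)\le e^{-\mu/18}$.

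\paragraph{Information theory} \citep[see][]{PW}.
\begin{itemize}
\item \emph{Donsker--Varadhan.} If $f\ge0$, and $X'$ has the law of $X$ and is independent of $W$, then $\E\log f(X,W)\le I(X;W)+\log\E f(X',W)$ whenever both sides are defined.
\item \emph{Gaussian channel.} If $\E\|X\|^2\le1$ and $Z\sim\Normal(0,d^{-1}I)$ is independent of $X$, then $I(X;X+sZ)\le d\,\Cp(s^2)$ for all $s>0$.
\item \emph{Fano.} If $\ell\in[k]$ can be guessed from $W$ with error probability at most $p$, then $H(\ell\mid W)\le\log2+p\log k$.
\item \emph{Tensorization.} If the entries of $\Xc$ are independent, then $\sum_iI(X_i;W)\le I(\Xc;W)$. If $Y_1,\ldots,Y_n$ are independent given $\Xc$, then $I(\Xc;Y^n)\le\sum_jI(\Xc;Y_j)$.
\end{itemize}

\end{document}
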